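# A short proof of total properness for mutation-acyclic quivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. Neville proved that a quiver obtained from an acyclic one by mutations has a totally proper cyclic ordering. We give a short proof that uses only textbook facts about quiver representations. The ordering is read off from the maps between the summands of a tilting module. Two tilting modules that differ in one summand can be ordered simultaneously, and this makes the corresponding mutation proper.

## 1. Introduction

A *cyclically ordered quiver* (COQ) is a quiver whose vertices have been arranged around a circle. S. Fomin and S. Neville [FN] extended mutation to COQs and attached several invariants to them, among them an Alexander polynomial. A COQ can be mutated only at a vertex that is *proper*. If this restriction never blocks a sequence of mutations, the COQ is called *totally proper*, and its invariants are constant on the whole mutation class of the quiver.

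The purpose of this paper is to give a simple proof of the following theorem, which was conjectured in [FN].

**Theorem 1.1** ([N, Theorem 1.1]). *If a quiver is mutation equivalent to an acyclic quiver, then it has a totally proper cyclic ordering.*

**Remark 1.2.** As in [N], the proof identifies the ordering for an acyclic quiver: list the vertices so that all arrows point forward, and close the list into a circle.

Neville's proof relies on sign-coherence of $c$-vectors [DWZ], on winding numbers [FN], and on A. Seven's theorems about quasi-Cartan companions [Se]. Seven's results rest in turn on the work of D. Speyer and H. Thomas [ST], who describe $c$-vectors by exceptional sequences in a derived category. Thomas found a second proof by categorification. It appears in [NT], where it is built on [ST] and also covers skew-symmetrizable matrices.

We too use representations, but we need no $c$-vectors, quasi-Cartan companions, winding numbers, braid group actions, or derived categories. Apart from the facts (R1)–(R4) in Section 2, everything we use is proved below.

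The idea is as follows. The summands of a tilting module can be listed so that all maps go from left to right. The dimensions of the Hom spaces then form a unipotent matrix, whose inverse encodes a COQ. If a summand $T_k$ is exchanged for $T_k'$, then both fit into one such list (Lemma 4.7). The summands lying between them include every out-neighbor of $k$ and no in-neighbor. So $k$ is proper, and moving it to the position of $T_k'$ is exactly the mutation of the COQ.

Several ingredients are classical, and we reprove them in the form we need. Lemmas 4.1 and 4.3 are due to D. Happel and C. M. Ringel [HR]. Lemma 4.6 is the exchange sequence of [HU, RS]. That exchanging a summand mutates the quiver was shown in [BMR], and in terms of the Euler form by A. Hubery [Hu] and D. Rupel [Ru, Section 6]. The congruence (5.1) appears in S. Ladkani's work [L]. Enlarging the quiver so that every exchange takes place among modules is in the spirit of [ABST]. Our contribution is to obtain properness from the common list. In [ST], a related role is played by the acyclicity of the Hom-Ext quiver.

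### Overview of the paper

Sections 2 and 3 fix notation for quivers, their representations, and COQs. Section 4 collects the lemmas on tilting modules, and Section 5 proves Theorem 1.1. Section 6 records two by-products of the proof.

## 2. Quivers, mutation, and representations

**Definition 2.1.** A *quiver* $Q$ is a finite directed graph with no loops and no oriented $2$-cycles. It is determined by its *exchange matrix* $(b_{ij})$, where $b_{ij}$ is the number of arrows $i\to j$ minus the number of arrows $j\to i$. We write
$$\operatorname{Out}(k)=\{j: b_{kj}>0\},\qquad \operatorname{In}(k)=\{j:b_{kj}<0\},\qquad [x]_+=\max(x,0).$$
The *mutation* $\mu_k(Q)$ has the skew-symmetric exchange matrix given by
$$b'_{kj}=-b_{kj},\qquad b'_{ij}=b_{ij}+b_{ik}[b_{kj}]_+ +[b_{ki}]_+b_{kj}\qquad (i,j\ne k). \tag{2.1}$$

Let $R$ be an acyclic quiver with vertex set $W$. A *module* is a finite-dimensional complex representation $X$ of $R$. Its dimension vector is $[X]\in\mathbb Z^W$, its total dimension is $\dim X$, and $\operatorname{Ext}$ means $\operatorname{Ext}^1$. We use the following standard facts; see [ASS].

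- **(R1)** Every module is a direct sum of indecomposables, uniquely up to isomorphism and order.
- **(R2)** The groups $\operatorname{Ext}^2$ vanish. Hence a surjection $Y\to Y'$ induces a surjection $\operatorname{Ext}(X,Y)\to\operatorname{Ext}(X,Y')$.
- **(R3)** We have $\dim\operatorname{Hom}(X,Y)-\dim\operatorname{Ext}(X,Y)=\langle[X],[Y]\rangle$, where the *Euler form* is
$$\langle x,y\rangle=\sum_{v\in W}x_vy_v-\sum_{\text{arrows }v\to w}x_vy_w .$$
- **(R4)** There are pairwise non-isomorphic indecomposable projective modules $P_v$, for $v\in W$, with $\operatorname{Hom}(P_v,X)\cong X_v$. The space $(P_w)_v$ has a basis indexed by the paths from $w$ to $v$.

Taking dual vector spaces reverses the arrows of $R$ and all maps between modules. So a statement proved for every $R$ also holds in its dual form.

## 3. Cyclically ordered quivers

The definitions in this section are those of [FN].

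**Definition 3.1.** A *COQ* is a quiver together with a cyclic ("clockwise") ordering of its vertices. A *wiggle* swaps two consecutive vertices that are not joined by an arrow. COQs related by a sequence of wiggles are *wiggle equivalent*.

**Definition 3.2.** A vertex $k$ of a COQ is *proper* if, going clockwise from $k$, one meets all of $\operatorname{Out}(k)$ before any of $\operatorname{In}(k)$. A *proper mutation* at $k$ then moves $k$ clockwise past all of $\operatorname{Out}(k)$ and none of $\operatorname{In}(k)$, and replaces the quiver $Q$ by $\mu_k(Q)$.

Moving $k$ around the rest of the circle is again a proper mutation at $k$, and it restores the original COQ. Thus proper mutations are reversible. They are also well defined on wiggle equivalence classes; we include a proof for completeness.

**Proposition 3.3** ([FN, Proposition 6.4]). *If $k$ is proper in two wiggle equivalent COQs, then their proper mutations at $k$ are wiggle equivalent.*

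*Proof.* Draw the first COQ on $\mathbb R/\mathbb Z$, with each vertex $v$ at $x_v\in[0,1)$ and $x_k=0$. Carry out the wiggles by moving the real numbers $x_v$ continuously, with $x_k$ fixed, so that adjacent vertices of the quiver $Q$ never meet on the circle. Now replace this motion by the linear one with the same endpoints. Adjacent vertices still never meet, because the difference of their coordinates starts and ends between the same two consecutive integers. In particular, the neighbors of $k$ stay in $(0,1)$.

Let $y\in(0,1)$ move linearly between the two positions of $k$ after mutation. For $j\in\operatorname{Out}(k)$ and $i\in\operatorname{In}(k)$, the inequalities $x_j<y$ and $y<x_i$ hold at both ends, and hence throughout. Mutation creates arrows only from $\operatorname{In}(k)$ to $\operatorname{Out}(k)$. So with $k$ placed at $y$, adjacent vertices of $\mu_k(Q)$ never meet. For generic endpoints, the other collisions occur one pair at a time, and each is a wiggle. ∎

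**Definition 3.4.** A COQ is *proper* if each vertex is proper in some wiggle equivalent COQ. It is *totally proper* if every COQ obtained from it by wiggles and proper mutations is proper.

## 4. Technical lemmas

In this section $R$ is any acyclic quiver, with vertex set $W$.

**Lemma 4.1** (cf. [HR, Lemma 4.1]). *If $\operatorname{Ext}(Y,X)=0$, then the image of any map $X\to Y$ is a direct summand of $X\oplus Y$.*

*Proof.* Let $J$ be the image. By (R2), the extension $0\to J\to Y\to Y/J\to0$ is the pushout along $X\to J$ of some extension $0\to X\to Z\to Y/J\to 0$. The pushout square gives an exact sequence $0\to X\to J\oplus Z\to Y\to0$, which splits by hypothesis. ∎

**Definition 4.2.** A *rigid family* is a finite family $T=(T_v)$ of pairwise non-isomorphic indecomposable modules with $\operatorname{Ext}(T_v,T_w)=0$ for all $v,w$. It is a *tilting family* if it is indexed by $W$. We let $H_T$ be the matrix with entries
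$$h_{vw}=\dim\operatorname{Hom}(T_v,T_w)=\langle[T_v],[T_w]\rangle .$$
A linear order on the indices is *compatible* with $T$ if it makes $H_T$ upper triangular.

**Lemma 4.3** (cf. [HR, Corollary 4.2]). *A rigid family $T$ has a compatible order, and $h_{vv}=1$ for all $v$. It has at most $|W|$ members. If it is a tilting family, then the vectors $[T_v]$ form a basis of $\mathbb Z^W$.*

*Proof.* By Lemma 4.1 and (R1), the image of a nonzero map $T_v\to T_w$ is isomorphic to $T_v$ or to $T_w$. So the map is injective or surjective. In particular, nonzero endomorphisms of $T_v$ are invertible. Subtracting an eigenvalue shows that they are scalars, so $h_{vv}=1$.

Suppose there is a cycle of nonzero maps between distinct members of $T$. Let $X\to Y\to Z$ be consecutive maps in it, with $\dim Y$ as small as possible. Neither map is an isomorphism, so the first is surjective and the second is injective. By Lemma 4.1, $Y$ is then a summand of $X\oplus Z$, contrary to (R1). So there is no such cycle, and a compatible order exists.

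Finally, $H_T=D^\top ED$, where $E$ is the integer matrix of the Euler form and $D$ has columns $[T_v]$. Since $\det H_T=1$, the columns of $D$ are independent, and $\det D=\pm1$ if $D$ is square. ∎

**Definition 4.4.** For a tilting family $T$, set
$$U_T=(u_{vw})=H_T^{-1}.$$
This integer matrix is unipotent and upper triangular in every compatible order. For $k\in W$, let $\mathcal T_k$ be the class of finite direct sums of the modules $T_j$ with $j\neq k$. We call $T_k$ *generated* if it is a quotient of a module in $\mathcal T_k$, and *cogenerated* if it embeds in one.

By Lemma 4.1 and (R1), **$T_k$ cannot be both generated and cogenerated**, since it would then be the image of a map between modules in $\mathcal T_k$.

**Lemma 4.5.** *Let $T$ be a tilting family.*

*(a) If $T_k$ is not generated, then $u_{jk}\le0$ for all $j\ne k$, and $\sum_{v} u_{vk}[T_v]$ is the dimension vector of a nonzero module.*

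*(b) If $T_k$ is not cogenerated, then $u_{kj}\le0$ for all $j\ne k$, and $\sum_{v} u_{kv}[T_v]$ is the dimension vector of a nonzero module.*

*Proof.* We prove (a); part (b) is its dual. Let $N\subset T_k$ be the sum of the images of all maps $T_j\to T_k$ with $j\neq k$. It is the image of a single map from a module in $\mathcal T_k$, so $N\ne T_k$. Lemma 4.1 and (R1) therefore give $N\cong\bigoplus_{j\ne k}T_j^{n_j}$ for some $n_j\ge0$.

By construction, $\operatorname{Hom}(T_i,N)=\operatorname{Hom}(T_i,T_k)$ for $i\neq k$. Also $\operatorname{Hom}(T_k,N)=0$, because the endomorphisms of $T_k$ are scalars. Thus
$$h_{ik}-\sum_{j\ne k}h_{ij}n_j=\delta_{ik}\qquad\text{for all } i\in W.$$
This identifies column $k$ of $H_T^{-1}$: we have $u_{jk}=-n_j$ for $j\ne k$, and $\sum_v u_{vk}[T_v]=[T_k/N]$. ∎

**Lemma 4.6** (cf. [HU, RS]). *Let $T$ be a tilting family in which $T_k$ is cogenerated. Then there are a tilting family $T'$, with $T'_j=T_j$ for $j\neq k$, and an exact sequence*
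$$0\to T_k\to M\to T_k'\to0,\qquad M=\bigoplus_{j\ne k}T_j^{m_j}. \tag{4.1}$$
*Dually, if $T_k$ is generated, the same holds with $T_k$ and $T'_k$ interchanged in (4.1).*

*Proof.* Put $\overline T=\bigoplus_{j\ne k}T_j$. Consider exact sequences
$$0\to T_k\to M\to C\to0\qquad\text{with } M\in\mathcal T_k \text{ and } \operatorname{Ext}(C,\overline T)=0.$$
At least one exists. Indeed, a basis of $\operatorname{Hom}(T_k,\overline T)$ defines a map from $T_k$ to a direct sum $M$ of copies of $\overline T$, which is injective because $T_k$ is cogenerated. The induced map $\operatorname{Hom}(M,\overline T)\to\operatorname{Hom}(T_k,\overline T)$ is onto and $\operatorname{Ext}(M,\overline T)=0$, so the cokernel satisfies $\operatorname{Ext}(C,\overline T)=0$.

Choose such a sequence with $\dim M$ minimal. We have $C\neq0$, since $T_k\notin\mathcal T_k$. No $T_j$ with $j\ne k$ is a summand of $C$. Otherwise, since $\operatorname{Ext}(T_j,T_k)=0$, the inclusion $T_j\to C$ would lift to $M$, and we could cancel $T_j$ from both $M$ and $C$.

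As $\operatorname{Ext}(\overline T\oplus C,M)=0$, (R2) gives $\operatorname{Ext}(\overline T\oplus C,C)=0$. So the distinct indecomposable summands of $\overline T\oplus C$ form a rigid family. Lemma 4.3 forces $C\cong X^r$ for a single indecomposable $X$. Comparing coefficients of $[T_k]$ in $r[X]=[M]-[T_k]$ gives $r=1$. We take $T'_k=C$. ∎

The next lemma is the source of properness.

**Lemma 4.7.** *Let $T,T'$ be tilting families related by (4.1). The modules $T_v$ ($v\in W$) and $T_k'$ can be placed in one list so that all nonzero maps between different members go from left to right. In this list $T_k$ precedes $T'_k$, and $T_j$ lies between them whenever $m_j>0$.*

*Proof.* Let $m_j>0$. Then $\operatorname{Hom}(T_k,T_j)\ne0$, or else $T_j$ would be a summand of the cokernel $T'_k$. Likewise $\operatorname{Hom}(T_j,T'_k)\ne0$, or else $T_j$ would be a summand of the kernel $T_k$. Since $M\neq0$, the last sentence of the lemma follows once the list exists.

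It remains to exclude a cycle of nonzero maps between distinct members. By Lemma 4.3, such a cycle passes through both $T_k$ and $T_k'$. So it contains a path
$$T_k'\to T_i\to\dots\to T_k$$
(possibly with $i=k$) that stays in $T$ after the first step. As $M\to T_k'$ is onto, $\operatorname{Hom}(T_j,T_i)\ne0$ for some $j$ with $m_j>0$. In an order compatible with $T$ we now have $k<j\le i\le k$, which is absurd. ∎

## 5. Proof of Theorem 1.1

Fix an acyclic quiver $Q_0$ with vertex set $V$. Form $R$ by reversing all arrows of $Q_0$, and then adding a new vertex $z$ with one arrow $z\to v$ for each $v\in V$. Thus $W=V\cup\{z\}$.

**Definition 5.1.** A tilting family $T$ is *framed* if $T_z=P_z$. For such a family, let
$$B_T=(b_{vw})=U_T^\top-U_T,$$
and let $Q_T$ be the quiver whose exchange matrix is the $V\times V$ submatrix of $B_T$. Any compatible order makes $Q_T$ into a COQ: we delete $z$ and close the order into a circle.

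**Lemma 5.2.** *All orders compatible with $T$ give wiggle equivalent COQs.*

*Proof.* If two compatible orders differ, then some pair $i,j$ is consecutive in the first and appears reversed in the second. Both orders make $H_T$ and $U_T$ upper triangular, so $h_{ij}=h_{ji}=0$ and $b_{ij}=0$. Swapping $i$ and $j$ in the first order thus gives a compatible order closer to the second. On $V$, the swap is a wiggle or has no effect. ∎

We write $\mathcal Q(T)$ for this wiggle equivalence class. The vertex $z$ was added to make the following lemma true.

**Lemma 5.3.** *If $T$ is framed and $k\in V$, then $T_k$ is generated or cogenerated.*

*Proof.* Suppose it is neither. By Lemma 4.5, both $s=\sum_v u_{vk}[T_v]$ and $r=\sum_v u_{kv}[T_v]$ are dimension vectors of nonzero modules. Since $U_T=H_T^{-1}$, we have
$$\langle[T_i],s\rangle=\delta_{ik}=\langle r,[T_i]\rangle\qquad(i\in W).$$
Taking $i=z$ and using (R4) gives $s_z=0$. As the $[T_i]$ form a basis, we also have $\langle x,s\rangle=\langle r,x\rangle$ for every $x\in\mathbb Z^W$. But the unit vector $e_z$ satisfies
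$$\langle e_z,s\rangle=-\sum_{v\in V}s_v<0\le r_z=\langle r,e_z\rangle,$$
a contradiction. ∎

**Proposition 5.4.** *Let $k\in V$, and let $T,T'$ be framed tilting families related by (4.1). Then a proper mutation at $k$ takes some COQ in $\mathcal Q(T)$ to a COQ in $\mathcal Q(T')$.*

*Proof.* We use primes for the entries of $U_{T'}$ and $B_{T'}$. Let $G$ be the identity matrix with row $k$ replaced by the coefficients of $[T_k']=-[T_k]+\sum_{j\ne k}m_j[T_j]$. Then $G^2=I$ and $H_{T'}=GH_TG^\top$, so
$$U_{T'}=G^\top U_TG,\qquad B_{T'}=G^\top B_TG. \tag{5.1}$$
For $i,j\neq k$, this gives
$$b'_{kj}=-b_{kj},\qquad b'_{ij}=b_{ij}+b_{ik}m_j+m_ib_{kj}, \tag{5.2}$$
as well as $u'_{kj}=-u_{kj}-m_j$. Since $b_{kj}=u_{jk}-u_{kj}$, we obtain
$$b_{kj}=m_j+u_{jk}+u'_{kj}. \tag{5.3}$$

Take the list from Lemma 4.7. Deleting $T'_k$ gives an order compatible with $T$, and deleting $T_k$ gives an order compatible with $T'$. For $j\neq k$ there are two cases.

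- If $T_j$ lies between $T_k$ and $T'_k$, then $u_{jk}=u'_{kj}=0$ by triangularity. So $b_{kj}=m_j\ge0$.
- Otherwise $m_j=0$. By (4.1), $T_k$ is cogenerated and hence not generated, while $T_k'$ is generated and hence not cogenerated. Lemma 4.5 gives $u_{jk}\le0$ and $u'_{kj}\le0$. So $b_{kj}\le0$.

In both cases $m_j=[b_{kj}]_+$. Hence (5.2) is the mutation rule (2.1), and $Q_{T'}=\mu_k(Q_T)$.

The two cases also show that the vertices between $T_k$ and $T'_k$ include all of $\operatorname{Out}(k)$ and none of $\operatorname{In}(k)$. So $k$ is proper in the COQ given by the first order. The second order is obtained by moving $k$ past exactly these vertices, as in Definition 3.2. ∎

*Proof of Theorem 1.1.* The projective modules form a framed tilting family $P=(P_v)$. Let $A=(a_{vw})$, where $a_{vw}$ counts the arrows $w\to v$ in $R$. By (R4),
$$H_P=I+A+A^2+\cdots,\qquad U_P=I-A,\qquad B_P=A-A^\top .$$
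Thus $Q_P=Q_0$. Any order on $V$ in which the arrows of $Q_0$ point forward, followed by $z$, is compatible with $P$.

Now let $T$ be any framed tilting family, and let $k\in V$. Lemmas 5.3 and 4.6 provide a framed tilting family $T'$ such that Proposition 5.4 applies to $(T,T')$ or to $(T',T)$. Proper mutations are reversible, so in either case a proper mutation at $k$ takes some COQ in $\mathcal Q(T)$ into $\mathcal Q(T')$. Since $k$ was arbitrary, the COQs in $\mathcal Q(T)$ are proper. By Proposition 3.3, *every* proper mutation at $k$ of a COQ in $\mathcal Q(T)$ lies in $\mathcal Q(T')$.

The union of the classes $\mathcal Q(T)$ therefore consists of proper COQs and is closed under wiggles and proper mutations. So all its members are totally proper. By induction on the number of mutations, every quiver mutation equivalent to $Q_0$ is one of the quivers $Q_T$. This proves the theorem and Remark 1.2. ∎

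**Example 5.5.** Let $Q_0=(1\to2\to3)$, $T=P$, and $k=2$. The sequence (4.1) is
$$0\to P_2\to P_3\oplus P_z\to T'_2\to0,$$
and the list of Lemma 4.7 is $P_1,P_2,P_3,P_z,T_2'$. In the order $1<3<z<2$ we find
$$H_{T'}=\begin{pmatrix}1&1&3&3\\0&1&1&2\\0&0&1&1\\0&0&0&1\end{pmatrix},\qquad U_{T'}=\begin{pmatrix}1&-1&-2&1\\0&1&-1&-1\\0&0&1&-1\\0&0&0&1\end{pmatrix}.$$
Deleting $z$ leaves the oriented triangle $1\to3\to2\to1$, with cyclic ordering $(1,3,2)$.

## 6. Applications

The invariants of [FN] are computed from the *unipotent companion* of a linearly ordered quiver. This is the unipotent upper triangular matrix $U$ for which $U^\top-U$ is the exchange matrix. Our proof also exhibits their invariance, which was first established in [FN, N].

**Corollary 6.1.** *Let $T$ be obtained from $P$ by exchanges at vertices of $V$. In any compatible order, the $V\times V$ submatrix $U$ of $U_T$ is the unipotent companion of $Q_T$. Its congruence class over $\mathbb Z$, and hence the Alexander polynomial $\det(tU-U^\top)$, is independent of $T$.*

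*Proof.* The first claim follows from Definitions 4.4 and 5.1. The columns of $G$ indexed by $V$ vanish in row $z$. So (5.1) restricts to a congruence of the $V\times V$ submatrices by an integer involution. ∎

**Remark 6.2.** Lemma 5.2 and Proposition 5.4 work with linear orders and never shift them cyclically. For quivers, we have therefore also recovered the refinement of Theorem 1.1 called *total linear properness* in [NT].
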